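\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PX}{\mathcal{P}(\X)}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\Hnm}{H(\nu\mid\mu)}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}\ }

\begin{document}

\title{Transportation cost inequalities without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A transportation cost inequality $\alpha(\T_c)\leq H$ is shown to
tensorize over exchangeable laws, for every lower semicontinuous
cost $c$ and every increasing function $\alpha$, convex or not. A
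dual characterization and a characterization by concentration of
symmetric sets follow. They hold up to a factor $2$, and an exact
characterization is obtained for $W_\infty$. This extends theorems of
N.~Gozlan and C.~L\'eonard beyond the convex case. As an application,
the largest possible threshold width of a monotone property of
random geometric graphs is determined up to a dimensional constant.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\X$ stands for a Polish space, $\PX$ for its Borel
probability measures with the weak topology, and $\mu$ for a fixed
element of $\PX$, with $n$-th power $\mu^n$. Sets and functions are
Borel, and $0\cdot\infty=0$. Sets and functions on $\X^n$ which are
invariant under permutations of the coordinates are called
\emph{symmetric}. Laws with this invariance are called
\emph{exchangeable}.

\subsection{Transportation cost inequalities and the role of convexity}

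We begin with the definitions and with what is known.

\head{Transportation cost inequalities.}
A \emph{cost} is a lower semicontinuous function
$c:\X\times\X\to[0,\infty]$, and $\T_c(\mu,\nu)$ is the infimum of
$\E c(X,Y)$ over $X\sim\mu$, $Y\sim\nu$. A \emph{profile} is a
nondecreasing left continuous function
$\alpha:[0,\infty]\to[0,\infty]$ with $\alpha(0)=0$. Writing $H$ for
relative entropy, a transportation cost inequality (TCI) reads
\begin{equation}\label{TCI}
\alpha(\T_c(\mu,\nu))\leq\Hnm,\quad\forall\nu\in\PX.
\end{equation}
Let $d$ be a complete metric inducing the topology. Put
$W_p=\T_{d^p}^{1/p}$ for $1\leq p<\infty$, and let
$W_\infty(\mu,\nu)$ be the infimum of $\|d(X,Y)\|_\infty$. The main
examples are
\begin{equation}\label{Wp}
\alpha(W_p(\mu,\nu))\leq\Hnm,\quad\forall\nu\in\PX.
\end{equation}
For $\alpha(t)=t^2/(2C)$ this is called $T_p(C)$. On $\X^n$ we use
\[
c_n(x,y)=\frac1n\sum_{i=1}^nc(x_i,y_i),\qquad
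d_p(x,y)=\Big(\frac1n\sum_{i=1}^nd(x_i,y_i)^p\Big)^{1/p}
\]
and $d_\infty(x,y)=\max_id(x_i,y_i)$. The empirical measure
$L_n=\frac1n\sum_i\delta_{x_i}$ is viewed as a random variable under
$\mu^n$.

\head{Convex profiles.}
When the profile in (\ref{TCI}) is convex, N.~Gozlan and
C.~L\'eonard \cite{GL} characterized the inequality by bounds on
Laplace transforms (their Theorem 3.7, which extends \cite{BG}).
Following K.~Marton \cite{Ma} and M.~Talagrand \cite{Ta}, they also
proved that it tensorizes (their Theorem 4.12, for continuous costs
vanishing on the diagonal):
\begin{equation}\label{cvx}
n\,\alpha\big(\T_{c_n}(\mu^n,\zeta)\big)\leq H(\zeta\mid\mu^n),
\quad\forall\zeta\in\mathcal P(\X^n).
\end{equation}
Later, Gozlan \cite{Go} showed that $T_2$ is equivalent to
dimension-free Gaussian concentration. This was extended to general
costs in \cite{GRST}, and tensorization was used in \cite{GHP} to
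obtain inequalities for point processes. L.~Yu \cite{Yu} identified
the exact concentration exponent for arbitrary subsets of $\X^n$,
which involves a convex envelope.

\head{Non-convex profiles.}
These arise naturally. As a TCI for the cost $d^p$, the inequality
$T_p$ has a concave profile when $p>2$. Lebesgue measure on $[0,1]$
satisfies $T_p$ for every $p\leq\infty$. Passing to the convex
envelope yields only tails $e^{-nt^p/C}$ for $d_p$-Lipschitz
functions, and nothing for $p=\infty$. Estimates for $W_p(\mu,L_n)$
such as those of \cite{BGV,FG} rely on the dimension of the space,
and they bound this variable rather than its fluctuations.

\subsection{Overview of the results}

We show that convexity may be traded for symmetry, which every
function of $L_n$ possesses.

\head{Tensorization.}
The main result is Theorem \ref{main}. It contains the following
statement.

\smallskip
\textit{Assume (\ref{TCI}), for any cost and any profile, and let
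$0<\alpha(t)<\infty$. For every $n$ and every exchangeable $\zeta$,
there are $X\sim\mu^n$, $Y\sim\zeta$ and an event $E$ such that}
\[
\P(E^c)\leq\frac{H(\zeta\mid\mu^n)}{n\,\alpha(t)}
\qquad\textit{and}\qquad \E[c_n(X,Y)\1_E]\leq t.
\]
No moment condition or triangle inequality is needed, and the
constant $1$ in the first bound is optimal.

\head{Characterizations.}
Theorem \ref{char} characterizes every TCI by Laplace transforms of
symmetric functions, and by concentration of symmetric sets. The
round trip replaces $\alpha(t)$ by $\frac12\alpha(t/2)$ at worst. We
do not determine the best factors, but Section \ref{sec-opt} shows
that the natural lossless form of the tensorization is false. For
$W_\infty$ nothing is lost (Theorem \ref{infty}). For every
$1\leq p\leq\infty$, (\ref{Wp}) implies
\begin{equation}\label{conc}
\mu^n\big(F>m+4^{1/p}t\big)\leq e^{-n\alpha(t)/4},
\quad\forall n\geq1,\ \forall t>0,
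\end{equation}
whenever $F$ is symmetric and $1$-Lipschitz for $d_p$, with median
$m$. There is a converse, so that $T_p$ is equivalent to Gaussian
concentration of such functions in the whole range of $p$.

\head{Random geometric graphs.}
A.~Goel, S.~Rai and B.~Krishnamachari \cite{GRK} bounded the
threshold width of monotone properties of the geometric graph on $n$
uniform points of $[0,1]^k$. Their bound is $O((\log n/n)^{1/k})$
for $k\geq3$ and $O((\log n)^{3/4}/\sqrt n)$ for $k=2$. They expected
the first bound to be tight, and to hold for $k=2$ too. Theorem
\ref{rgg} gives $O(n^{-1/k})$ for all $k\geq2$, which matches their
lower bound. Thus the first expectation fails and the second holds.
Concentration for random matchings is also obtained in Section
\ref{sec-app}.

\head{Large deviations.}
By \cite[Theorem 7.1]{GL}, a deviation bound for $\T_c(\mu,L_n)$
implies a TCI, and the converse holds under continuity and
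exponential integrability assumptions. Theorem \ref{ld} removes these
assumptions for $W_p$, $p<\infty$.

\tableofcontents

\section{Trading convexity for symmetry. Heuristics}

This section is not used in the proofs. Suppose that we can transport
$\mu$ only to laws of entropy at most $h$. Let $Y\sim\zeta$, with
$H(\zeta\mid\mu^n)=n\eta$. Marton's coupling transports $\mu$
successively to the laws $\nu_i=\Law(Y_i\mid Y_1,\dots,Y_{i-1})$.
Their entropies equal $\eta$ on average, but some may be much larger.
For instance, if $\zeta$ is $\mu^n$ conditioned on a checksum, all
the entropy sits in $\nu_n$.

Let $q$ be the probability that some $\nu_i$ has entropy larger than
$h$. If $q\leq\eta/h$, Marton's coupling is good enough. Otherwise we
use the classical fact that exchangeability makes $(\nu_i)$ a
martingale of predictions of the single coordinate $Y_n$. We stop it
when its entropy reaches $h$ and transport $Y_n$ first, according to
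the stopped prediction. This removes an entropy of at least
$qh>\eta$. The entropy per remaining coordinate has not increased on
average, and one can argue by induction.

\section{Tensorization of arbitrary TCIs}

\subsection{The main result}

\begin{thm}[Tensorization over exchangeable laws]\label{main}
Let $c$ be a cost, $a,b\in[0,\infty)$ and $h\in(0,\infty)$. Assume that
\begin{equation}\label{hyp}
\T_c(\mu,\nu)\leq a+b\Hnm\quad\text{whenever }\Hnm<h.
\end{equation}
Let $n\geq1$ and let $\zeta\in\mathcal P(\X^n)$ be exchangeable, with
$\eta:=\frac1nH(\zeta\mid\mu^n)<\infty$. Then there exist
$X\sim\mu^n$, $Y\sim\zeta$ and an event $E$ such that
\begin{equation}\label{concl}
\P(E^c)\leq\eta/h\qquad\text{and}\qquad
\E[c_n(X,Y)\1_E]\leq a+b\eta.
\end{equation}
\end{thm}

A convex profile is a supremum of affine functions, so the limit
$h\to\infty$ corresponds to (\ref{cvx}) for exchangeable laws. The
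gain is that nothing is assumed about laws of entropy $h$ or more.

\subsection{A splitting lemma}

The martingale has to be stopped without overshoot. This is done by
randomization, in the spirit of the Skorokhod embedding.

\begin{lemma}\label{split}
Let $\X$ be finite and let $\mu$ have full support. Let $Y$ be a
random element of $\X^n$, $Z=(Y_1,\dots,Y_{n-1})$ and
$\nu_i=\Law(Y_n\mid Y_1,\dots,Y_{i-1})$ for $1\leq i\leq n$. Assume
that $H(\nu_1\mid\mu)\leq h$ and put
\begin{equation}\label{q}
q=\P\Big(\max_{1\leq i\leq n}H(\nu_i\mid\mu)>h\Big).
\end{equation}
Then there is a finitely valued random variable $U$, independent of
$Y_n$ given $Z$, such that $\sigma_U=\Law(Y_n\mid U)$ satisfies
\[
H(\sigma_U\mid\mu)\leq h\ \text{ a.s.}\qquad\text{and}\qquad
\P\big(H(\sigma_U\mid\mu)=h\big)\geq q.
\]
\end{lemma}

\begin{proof}
Let $S$ be the support of $Z$. A \emph{weight} is a nonzero function
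$w:S\to[0,\infty)$, and its \emph{mass} is $\E w(Z)$. Let $I(w)$ be
the entropy, relative to $\mu$, of $\E[w(Z)\delta_{Y_n}]/\E w(Z)$.
The function $I$ is continuous and invariant under scaling.

The nonempty subsets of $S$ obtained by prescribing an initial
segment of coordinates are pairwise nested or disjoint. They are
therefore among the nodes of a binary tree with root $S$, whose
leaves are singletons and whose other nodes are the disjoint unions
of their two children. Call a node $D$ \emph{bad} if $I(\1_D)>h$, and
\emph{good} otherwise. Let $q(D)$ be the probability that $Z$ lies in
some bad node contained in $D$. The root is good and $q(S)\geq q$.

We claim that, for a good node $D$, the function $\1_D$ is a finite
sum of weights with $I\leq h$, among which those with $I=h$ have total
mass at least $q(D)$. For a leaf this is clear, since $q(D)=0$. We
proceed by induction. If $D$ has children $D_0,D_1$, then
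$q(D)=q(D_0)+q(D_1)$ and there are three cases.
\begin{itemize}
\item Both children are good. Add their decompositions.
\item Exactly one child, say $D_0$, is bad. By continuity there is
$\theta\in(0,1]$ with $I(\1_{D_0}+\theta\1_{D_1})=h$. Use this weight
and, if $\theta<1$, the decomposition of $\1_{D_1}$ multiplied by
$1-\theta$. The weights with $I=h$ have mass at least
\[
\P(Z\in D_0)+\theta\,\P(Z\in D_1)+(1-\theta)q(D_1)\geq q(D).
\]
\item Both children are bad. If $I(\1_D)=h$, use $\1_D$ itself.
Otherwise there are $\theta_0,\theta_1\in(0,1)$ such that
$w_0=\1_{D_0}+\theta_0\1_{D_1}$ and $w_1=\theta_1\1_{D_0}+\1_{D_1}$
both have $I=h$, and
\[
\1_D=\frac{(1-\theta_1)w_0+(1-\theta_0)w_1}{1-\theta_0\theta_1}.
\]
Either way the weights with $I=h$ have mass $\P(Z\in D)\geq q(D)$.
\end{itemize}
This proves the claim. Write $\1_S=\sum_uw_u$ accordingly and draw
$U$ with $\P(U=u\mid Y)=w_u(Z)$. Then $\P(U=u)$ is the mass of $w_u$,
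and $H(\sigma_u\mid\mu)=I(w_u)$.
\end{proof}

\subsection{Proof of Theorem \ref{main} on a finite space}\label{sec-finite}

Here we assume that $\X$ is finite and that the inequality in
(\ref{hyp}) holds for $\Hnm\leq h$. Discarding null points, we assume
that $\mu$ has full support. For each $\nu\in\PX$, fix a Markov
kernel $K_\nu$ such that $\nu(dy)K_\nu(y,dx)$ is an optimal coupling
for $\T_c(\mu,\nu)$. In particular $\nu K_\nu=\mu$.

We argue by induction on $n$. If $\eta\geq h$, take $E=\emptyset$.
Suppose that $\eta<h$ and let $Y\sim\zeta$. By exchangeability,
\[
\nu_i:=\Law(Y_i\mid Y_1,\dots,Y_{i-1})=\Law(Y_n\mid Y_1,\dots,Y_{i-1}).
\]
The chain rule gives $\sum_i\E H(\nu_i\mid\mu)=n\eta$. Since
$\E\nu_i=\nu_1$, convexity gives $H(\nu_1\mid\mu)\leq\eta<h$. Define
$q$ by (\ref{q}).

\head{First case: $q\leq\eta/h$.}
This covers $n=1$, where $q=0$. We use Marton's coupling. Given $Y$,
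draw the $X_i$ independently with laws $K_{\nu_i}(Y_i,\cdot)$. Given
$(X_j,Y_j)_{j<i}$, the law of $Y_i$ is $\nu_i$, so that of $X_i$ is
$\mu$. Hence $X\sim\mu^n$. Let $E_i=\{H(\nu_i\mid\mu)\leq h\}$ and
$E=\bigcap_iE_i$, so that $\P(E^c)=q$. As $E_i$ is determined by
$Y_1,\dots,Y_{i-1}$,
\[
n\,\E[c_n(X,Y)\1_E]\leq\sum_i\E[c(X_i,Y_i)\1_{E_i}]
=\sum_i\E[\T_c(\mu,\nu_i)\1_{E_i}]\leq na+bn\eta.
\]

\head{Second case: $q>\eta/h$.}
Take $Z$ and $U$ as in Lemma \ref{split}. Then
\[
g:=\E H(\sigma_U\mid\mu)\geq qh>\eta.
\]
Given $(Y,U)$, draw $\xi$ with law $K_{\sigma_U}(Y_n,\cdot)$. Given
$U$ alone, $(\xi,Y_n)$ is an optimal coupling of $\mu$ and
$\sigma_U$. Therefore
\begin{equation}\label{onestep}
\xi\sim\mu\qquad\text{and}\qquad\E c(\xi,Y_n)\leq a+bg.
\end{equation}
Given $(Z,U)$, the law of $Y_n$ is $\nu_n$ and that of $\xi$ is
$\nu_nK_{\sigma_U}$. Convexity and the data processing inequality
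yield
\begin{align*}
\E H(\Law(\xi\mid Z)\mid\mu)
&\leq\E H(\nu_nK_{\sigma_U}\mid\sigma_UK_{\sigma_U})
\leq\E H(\nu_n\mid\sigma_U)\\
&=\E\log\frac{\nu_n(Y_n)}{\mu(Y_n)}-\E\log\frac{\sigma_U(Y_n)}{\mu(Y_n)}
=\E H(\nu_n\mid\mu)-g.
\end{align*}
Apply the chain rule to $(Z,\xi)$ in both orders. As $\xi\sim\mu$,
\begin{align*}
\E H(\Law(Z\mid\xi)\mid\mu^{n-1})
&=H(\Law(Z)\mid\mu^{n-1})+\E H(\Law(\xi\mid Z)\mid\mu)\\
&\leq H(\Law(Z)\mid\mu^{n-1})+\E H(\nu_n\mid\mu)-g=n\eta-g.
\end{align*}

The construction of $U$ broke the symmetry, which we now restore. Let
$Z'$ be obtained from $Z$ by a uniform permutation of its coordinates,
independent of $(Y,U,\xi)$. Then $Y'=(Z',Y_n)$ has law $\zeta$. The
law $\zeta_x=\Law(Z'\mid\xi=x)$ is the symmetrization of
$\Law(Z\mid\xi=x)$. It is exchangeable and, by convexity,
\begin{equation}\label{drop}
\E H(\zeta_\xi\mid\mu^{n-1})\leq n\eta-g\leq(n-1)\eta.
\end{equation}

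For each $x\in\X$, the induction hypothesis applied to $\zeta_x$
provides a triple $(X^x,Y^x,\1_{E^x})$. Given all the variables built
so far, with $\xi=x$ and $Z'=z$, draw $(X',\1_E)$ from the law of
$(X^x,\1_{E^x})$ given $Y^x=z$. Given $\xi=x$, the triple
$(X',Z',\1_E)$ then has the law of $(X^x,Y^x,\1_{E^x})$. In
particular $X=(X',\xi)$ has law $\mu^n$. By (\ref{onestep}) and
(\ref{drop}),
\begin{align*}
\P(E^c)&\leq\frac{\E H(\zeta_\xi\mid\mu^{n-1})}{(n-1)h}\leq\frac\eta h,\\
n\,\E[c_n(X,Y')\1_E]&\leq(a+bg)+(n-1)a+b(n\eta-g)=n(a+b\eta).
\end{align*}
Thus $X$, $Y'$ and $E$ satisfy (\ref{concl}). \qed

\subsection{Proof of Theorem \ref{main} in general}

Let $(O_l)_{l\geq1}$ be a base of nonempty open sets, and let
$\mathcal A_j$ be the finite partition generated by $O_1,\dots,O_j$.
The costs
\[
c^j=\max_{l,m\leq j}\Big(j\wedge\inf_{O_l\times O_m}c\Big)\1_{O_l\times O_m}
\]
are bounded, lower semicontinuous and constant on products of cells of
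$\mathcal A_j$. They increase to $c$. Choose $h_j\in(0,h)$ tending to
$h$.

Fix $j$ and denote by a bar the image of a law on the finite set of
cells. Each $\bar\nu\ll\bar\mu$ is the image of a law $\nu$ whose
density with respect to $\mu$ is constant on cells. For this $\nu$ we
have $H(\bar\nu\mid\bar\mu)=\Hnm$ and
$\T_{c^j}(\bar\mu,\bar\nu)\leq\T_c(\mu,\nu)$. Moreover $\bar\zeta$ is
exchangeable and $H(\bar\zeta\mid\bar\mu^n)\leq n\eta$. So Section
\ref{sec-finite} applies at level $h_j$ and gives a triple
$(\bar X,\bar Y,\1_E)$. Given this triple, draw $X$ from $\mu^n$
conditioned on the product cell $\bar X$, and $Y$ from $\zeta$
conditioned on $\bar Y$. The law $\pi_j$ of $(X,Y,\1_E)$ has first two
marginals $\mu^n$ and $\zeta$, and
\[
\pi_j(e=0)\leq\eta/h_j,\qquad
\int e\,(c^i)_n(x,y)\,\pi_j(dx\,dy\,de)\leq a+b\eta\quad(i\leq j).
\]
The sequence $(\pi_j)$ is tight on $\X^n\times\X^n\times\{0,1\}$. Any
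limit point has the same first two marginals and gives mass at most
$\eta/h$ to $\{e=0\}$. By lower semicontinuity it satisfies the second
bound for every $i$. Monotone convergence in $i$ concludes the proof.
\qed

\subsection{What cannot be improved}\label{sec-opt}

Three examples delimit the result.

\head{The bound $\eta/h$ is optimal.}
Let $\mu$ be uniform on $\{0,1,2\}$ and $c=\1_{\{(0,2)\}}$. Then
$\T_c(\mu,\nu)=(\nu(2)-2/3)_+$, so (\ref{hyp}) holds with $a=b=0$ and
$h=\inf\{\Hnm;\ \nu(2)>2/3\}=\frac13\log2$. Take $\nu$ with
$\nu(2)>2/3$ and $\Hnm\leq(1+\eps)h$, and let
$\zeta=(1-\theta)\mu^n+\theta\nu^n$ with $0<\theta<1$. Then
$\eta/h\leq(1+\eps)\theta$. If $c_n(X,Y)=0$ on $E$, then
$\#\{i;X_i=0\}+\#\{i;Y_i=2\}\leq n$ on $E$. The law of large numbers
forces $\P(E^c)\geq\theta-o(1)$ as $n\to\infty$.

\head{The lossless statement is false.}
Suppose that $\T_c(\mu,\nu)\wedge s\leq a+b\Hnm$ for all $\nu$, with
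$a<s$ and $b>0$. Theorem \ref{main} with $h=(s-a)/b$ gives
\[
\T_{c_n\wedge s}(\mu^n,\zeta)\leq a+b\eta+s\eta/h.
\]
One would like to delete the last term, but this fails for $n=2$. On
$\{0,1,2\}$ let $\mu=(\frac14,\frac34-e^{-L},e^{-L})$, with
$c(0,2)=\infty$, $c(1,2)=1$ and $c=0$ elsewhere. Since
$\int e^{L\1_{\{2\}}}d\mu\leq2$,
\[
\T_c(\mu,\nu)\wedge\tfrac34\leq\nu(2)\leq\frac{\log2+\Hnm}{L}.
\]
For $\zeta=\frac12(\delta_2\otimes\mu+\mu\otimes\delta_2)$ one has
$\eta\leq L/2$, so that $a+b\eta\leq\frac12+\frac{\log2}L$. But
$c_2(X,Y)\geq\frac12$ if no coordinate of $X$ equals $2$, and
$c_2(X,Y)=\infty$ if $X=(0,0)$. Hence
$\T_{c_2\wedge3/4}(\mu^2,\zeta)\geq\frac12+\frac1{64}-e^{-L}$, which
exceeds $a+b\eta$ for large $L$.

\head{Symmetry is needed.}
For Lebesgue measure on $[0,1]$, the monotone coupling and Pinsker's
inequality give
$W_\infty(\mu,\nu)\leq\sup_x|\nu([0,x])-x|\leq\sqrt{\Hnm/2}$. Yet
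$F(x)=x_1$ is $1$-Lipschitz for $d_\infty$ and violates (\ref{conc})
for large $n$.

\section{Arbitrary TCIs. Duality and concentration}

\subsection{General costs}

For a profile $\alpha$, put $\alpha^\flat(0)=0$ and
\[
\alpha^\flat(r)=\sup_{0\leq t<r}(1-t/r)\,\alpha(t)\geq\tfrac12\alpha(r/2),
\quad 0<r\leq\infty.
\]

\begin{thm}\label{char}
Let $c$ be a cost and $\alpha$ a profile. Consider the statements
below, where (b), (c) and (d) are required for all $n\geq1$ and
$0\leq t<s<\infty$.
\begin{enumerate}
\item[(a)] $\alpha(\T_c(\mu,\nu))\leq\Hnm$ for all $\nu\in\PX$.
\item[(b)] For all exchangeable $\zeta$,
\[
\frac{n\alpha(t)}s\big(\T_{c_n\wedge s}(\mu^n,\zeta)-t\big)_+
\leq H(\zeta\mid\mu^n).
\]
\item[(c)] For all $\varphi,\psi:\X^n\to[0,s]$ with $\psi$ symmetric
and $\psi(y)\leq\varphi(x)+c_n(x,y)$, and all finite
$\lambda\in[0,\alpha(t)/s]$,
\[
\log\int e^{n\lambda\psi}\,d\mu^n\leq
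n\lambda\Big(t+\int\varphi\,d\mu^n\Big).
\]
\item[(d)] For all $A,B\subset\X^n$ with $A$ symmetric and
$c_n\geq s$ on $B\times A$,
\[
\mu^n(A)\leq\exp\big[-n\alpha(t)\,(\mu^n(B)-t/s)_+\big].
\]
\item[(e)] $\alpha^\flat(\T_c(\mu,\nu))\leq\Hnm$ for all $\nu\in\PX$.
\end{enumerate}
Then $(a)\Rightarrow(b)\Rightarrow(c)\Rightarrow(d)\Rightarrow(e)$.
\end{thm}

\begin{proof}
$[(a)\Rightarrow(b)]$. We may assume that $\alpha(t)>0$ and
$H(\zeta\mid\mu^n)=n\eta<\infty$. Let $h\in(0,\alpha(t)]$ be finite.
If $\Hnm<h$, then $\T_c(\mu,\nu)\leq t$. Theorem \ref{main} with
$a=t$ and $b=0$ gives $\T_{c_n\wedge s}(\mu^n,\zeta)\leq t+s\eta/h$.
Let $h$ tend to $\alpha(t)$.

\smallskip\noindent
$[(b)\Rightarrow(c)]$. Since $\psi(y)-\varphi(x)\leq c_n(x,y)\wedge s$,
every exchangeable $\zeta$ satisfies
\[
n\lambda\Big(\int\psi\,d\zeta-\int\varphi\,d\mu^n-t\Big)\leq H(\zeta\mid\mu^n).
\]
Take $\zeta$ proportional to $e^{n\lambda\psi}\mu^n$. Its entropy is
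$n\lambda\int\psi\,d\zeta-\log\int e^{n\lambda\psi}d\mu^n$.

\smallskip\noindent
$[(c)\Rightarrow(d)]$. Take $\psi=s\1_A$ and $\varphi=s\1_{B^c}$, and
let $\lambda$ tend to $\alpha(t)/s$.

\smallskip\noindent
$[(d)\Rightarrow(e)]$. This is the large deviation argument of
\cite{GL,Go}. Let $t<s<\T_c(\mu,\nu)$. As $\T_c$ is jointly lower
semicontinuous, there are open sets $V\ni\mu$ and $V'\ni\nu$ with
$\T_c>s$ on $V\times V'$. The sets $B_n=\{L_n\in V\}$ and
$A_n=\{L_n\in V'\}$ are symmetric. On $B_n\times A_n$ we have
$c_n(x,y)\geq\T_c(L_n(x),L_n(y))>s$. The law of large numbers and the
lower bound in Sanov's theorem \cite{DZ} give
\begin{equation}\label{sanov}
\mu^n(B_n)\to1,\qquad\liminf_n\frac1n\log\mu^n(A_n)\geq-\Hnm.
\end{equation}
Hence $(1-t/s)\alpha(t)\leq\Hnm$. Let $s$ increase to $\T_c(\mu,\nu)$.
\end{proof}

\subsection{Wasserstein distances}

For $p=\infty$ the characterization is exact.

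\begin{thm}\label{infty}
For any profile $\alpha$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\alpha(W_\infty(\mu,\nu))\leq\Hnm$ for all $\nu\in\PX$.
\item[(b)] For all $n\geq1$, $t>0$ and exchangeable $\zeta$,
\[
n\alpha(t)\inf_{X\sim\mu^n,\,Y\sim\zeta}\P(d_\infty(X,Y)>t)
\leq H(\zeta\mid\mu^n).
\]
\item[(c)] For all $n\geq1$, $t>0$ and $A,B\subset\X^n$ with $A$
symmetric and $d_\infty>t$ on $B\times A$, one has
$\mu^n(A)\leq e^{-n\alpha(t)\mu^n(B)}$.
\end{enumerate}
\end{thm}

\begin{proof}
Under (a), the cost $c=\1_{\{d>t\}}$ satisfies (\ref{hyp}) with
$a=b=0$ and any finite $h\in(0,\alpha(t)]$. In Theorem \ref{main} we
then have $d_\infty(X,Y)\leq t$ a.s.\ on $E$, whence (b). Taking
$\zeta=\mu^n(\cdot\mid A)$, whose entropy is $-\log\mu^n(A)$, gives
(c).

Assume (c) and let $0<t<W_\infty(\mu,\nu)$. Since $W_\infty$ is jointly
lower semicontinuous, we find as above symmetric sets which satisfy
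(\ref{sanov}), with $d_\infty>t$ on $B_n\times A_n$. Thus
$\alpha(t)\leq\Hnm$, and (a) follows by left continuity.
\end{proof}

\begin{cor}\label{lip}
Let $1\leq p\leq\infty$. If (\ref{Wp}) holds, then (\ref{conc}) holds
for every symmetric $F$ which is $1$-Lipschitz for $d_p$ and every
median $m$ of $F$. Conversely, if $\mu^n(F>m+t)\leq e^{-n\alpha(t)}$
for all $n$, $t$ and all such $F$ and $m$, then (\ref{Wp}) holds.
\end{cor}

\begin{proof}
Let $B=\{F\leq m\}$ and $A=\{F>m+4^{1/p}t\}$. For $p=\infty$ use
Theorem \ref{infty}(c). For $p<\infty$ use Theorem \ref{char}(d), with
the cost $d^p$, the profile $r\mapsto\alpha(r^{1/p})$ and the
parameters $t^p<4t^p$.

Conversely, for $0<t<W_p(\mu,\nu)$ choose $s\in(t,W_p(\mu,\nu))$ and
symmetric sets satisfying (\ref{sanov}), with $d_p>s$ on
$B_n\times A_n$. For large $n$, the function $F=d_p(\cdot,B_n)$ has
median $0$ and exceeds $t$ on $A_n$. Hence $\alpha(t)\leq\Hnm$, and
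left continuity concludes.
\end{proof}

\section{Applications: random geometric graphs and random matchings}
\label{sec-app}

In this section $\X$ is a convex body in $\R^k$, $k\geq2$, with
Euclidean diameter $\Delta$, and $\mu$ is uniform on $\X$. Constants
$C$ depend only on $\X$ and $p$.

\subsection{A TCI on convex bodies}

The next inequality is obtained by standard tools. The last step of
its proof is a computation of R.~Peyre \cite{Pe} and M.~Ledoux
\cite{Le}.

\begin{prop}\label{body}
Let $1\leq p\leq\infty$ and $\gamma=\min(\frac12,\frac1p+\frac1k)$.
Then
\[
W_p(\mu,\nu)\leq C\Hnm^\gamma,\quad\forall\nu\in\PX.
\]
For $p=\infty$ one may take $C=2k\Delta$.
\end{prop}

\begin{proof}
We may assume that $H=\Hnm\in(0,\infty)$. Let $f=d\nu/d\mu$ and recall
that $\int(\sqrt f-1)^2d\mu\leq H$.

\smallskip\noindent\textit{The case $p=\infty$.} For every set $S$,
\begin{equation}\label{hell}
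|\nu(S)^{1/k}-\mu(S)^{1/k}|\leq
\big|\sqrt{\nu(S)}-\sqrt{\mu(S)}\big|^{2/k}\leq H^{1/k}.
\end{equation}
Let $\theta=2kH^{1/k}$ and $r=\theta\Delta$. We may assume that
$\theta<1$. By Strassen's theorem \cite{St}, it suffices to prove
$\nu(S)\leq\mu(S^r)$ for nonempty closed $S$, where $S^r$ is the
closed $r$-neighbourhood of $S$ in $\X$. Let $T\subset\X$ be nonempty
and $\sigma$-compact, with $\mu(T)\leq\frac12$. The Brunn--Minkowski
inequality and the bound $1-2^{-1/k}\geq1/(2k)$ give
\[
\mu\big((1-\theta)T+\theta\X\big)^{1/k}\geq(1-\theta)\mu(T)^{1/k}+\theta
\geq\mu(T)^{1/k}+H^{1/k}.
\]
If $\mu(S)\leq\frac12$, take $T=S$. The set on the left lies in $S^r$,
and (\ref{hell}) concludes. Otherwise take $T=\X\setminus S^r$, which
we may assume nonempty. The set on the left lies in $\X\setminus S$,
and (\ref{hell}) gives $\nu(\X\setminus S)\geq\mu(T)$, as required.

\smallskip\noindent\textit{The case $p<\infty$.} We may assume that
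$p\geq2$ and $H\leq\frac12$. Since $(f-2)_+\leq2(\sqrt f-1)^2$, the
measure $(f-2)_+\mu$ has mass $\delta\leq2H$. Move it by
$y\mapsto(1-\theta)y+\theta\xi$, with $\xi\sim\mu$ independent and
$\theta=\delta^{1/k}$. The result has a density $g\leq1$ with integral
$\delta$. With $f_1=f\wedge2+g$ we obtain
\[
W_p(\nu,f_1\mu)\leq\Delta\,\delta^{1/p+1/k},\qquad|f_1-1|\leq2,\qquad
\int(f_1-1)^2d\mu\leq16H,
\]
where the last bound uses $(f\wedge2-1)^2\leq6(\sqrt f-1)^2$. As
$1/\gamma\geq2$, it follows that $\|f_1-1\|_{1/\gamma}\leq CH^\gamma$.

Let $p'=p/(p-1)$. As $\gamma\leq\frac1p+\frac1k$, the
Sobolev--Poincar\'e inequality gives
$\|u-\int u\,d\mu\|_{1/(1-\gamma)}\leq C\|\nabla u\|_{p'}$ for smooth
$u$. By H\"older's inequality and the Hahn--Banach theorem, there is a
vector field $J$ with $\|J\|_p\leq CH^\gamma$ and
$\int u(f_1-1)\,d\mu=\int\nabla u\cdot J\,d\mu$ for all such $u$. The
densities $\rho_\tau=1-\tau+\tau f_1\geq1-\tau$ solve the continuity
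equation with velocity $J/\rho_\tau$. The $W_p$-length of such a curve
is at most the time integral of the $L^p(\rho_\tau\mu)$ norm of its
velocity \cite[Theorem 8.3.1]{AGS}. Therefore
\[
W_p(\mu,f_1\mu)\leq\int_0^1(1-\tau)^{1/p-1}\|J\|_p\,d\tau\leq CH^\gamma.
\qedhere
\]
\end{proof}

By Corollary \ref{lip} applied to $\pm F$, every symmetric $F$ which is
$1$-Lipschitz for $d_p$, with median $m$, satisfies
\begin{equation}\label{bodyconc}
\mu^n(|F-m|>t)\leq2\exp(-nt^{1/\gamma}/C),\quad\forall t>0.
\end{equation}

\subsection{Threshold widths}

Let $\X=[0,1]^k$. The graph $G(x,r)$ on $\{1,\dots,n\}$ joins $i\neq j$
when $|x_i-x_j|\leq r$. A \emph{monotone property} is a nonempty family
$\mathcal G$ of graphs on $n$ vertices, closed under isomorphism and
under adding edges. As in \cite{GRK}, let
\[
r(\eps)=\inf\{r>0;\ \mu^n(G(\cdot,r)\in\mathcal G)\geq\eps\}.
\]

\begin{thm}\label{rgg}
For all $k\geq2$, $n\geq1$, $0<\eps<\frac12$ and every monotone
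property,
\[
r(1-\eps)-r(\eps)\leq8k^{3/2}\Big(\frac{2\log(1/\eps)}n\Big)^{1/k}.
\]
\end{thm}

By \cite[Theorem 1.2]{GRK}, some monotone property has width
$\Omega((\log(1/\eps)/n)^{1/k})$. So the order is optimal in both $n$
and $\eps$. The existence of thresholds in the multiplicative sense is
a different question, treated by B.~Narayanan \cite{Na}.

\begin{proof}
Let $F(x)=\min\{r\geq0;\ G(x,r)\in\mathcal G\}$, with median $m$. This
function is symmetric. It is $2$-Lipschitz for $d_\infty$ because, as
observed in \cite{GRK}, $G(x,r)\subset G(y,r+2d_\infty(x,y))$. By
Proposition \ref{body} and Theorem \ref{infty}(c), both
$\mu^n(F>m+2t)$ and $\mu^n(F<m-2t)$ are at most
$\exp[-\frac n2(t/(2k^{3/2}))^k]$. Whenever this is less than $\eps$,
both $r(\eps)$ and $r(1-\eps)$ lie in $[m-2t,m+2t]$. Take the infimum
of such $t$.
\end{proof}

\subsection{Matchings}

Let $M_p=W_p(L_n,L_n')$ be the optimal matching cost between two
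independent samples of size $n$ from a convex body.

\begin{cor}\label{match}
For $1\leq p\leq\infty$ and $n\geq1$, there is a number $m$ such that
\[
\P(|M_p-m|>t)\leq4\exp(-nt^{1/\gamma}/C),\quad\forall t>0.
\]
If $k\geq3$ and $p<\infty$, then $M_p/\E M_p\to1$ almost surely.
\end{cor}

\begin{proof}
The cost $M_p$ is symmetric and $1$-Lipschitz for $d_p$ in each sample.
Its smallest median in the first sample is therefore a symmetric
$1$-Lipschitz function of the second. Apply (\ref{bodyconc}) twice.
It follows that $|\E M_p-m|\leq Cn^{-\gamma}$, while nearest neighbour
distances give $\E M_p\geq n^{-1/k}/C$. When $k\geq3$ and $p<\infty$ we
have $\gamma>1/k$, and the Borel--Cantelli lemma applies.
\end{proof}

For $k\geq3$, concentration at the natural scale was obtained in
\cite{DMT} on the cube for a bounded range of $p$, and in \cite{GKT} on
the torus for all $2\leq p<\infty$, through regularity theory. On the
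torus, the variance bound of \cite{GKT} gives a smaller fluctuation
scale than $n^{-\gamma}$ when $\gamma<\frac12$. Corollary \ref{match}
covers all convex bodies, has exponential tails and includes
$p=\infty$. In that case the fluctuations are $O(n^{-1/k})$, whereas
$M_\infty$ on the cube is larger by a power of $\log n$ \cite{LS,SY}.

\section{Large deviations. A transportation function is a deviation function}

Sanov's theorem holds for the metric $W_p$ only when $d(x_o,\cdot)^p$
has exponential moments of all orders \cite{WWW}. This excludes, for
instance, Gaussian laws with $p=2$. The next result needs no such
condition, and it has none of the numerical factors of (\ref{conc}).

\begin{thm}\label{ld}
Let $1\leq p<\infty$. For any $\mu\in\PX$ and any profile $\alpha$,
inequality (\ref{Wp}) holds if and only if
\[
\limsup_{n\to\infty}\frac1n\log\P(W_p(\mu,L_n)\geq t)\leq-\alpha(t),
\quad\forall t>0.
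\]
\end{thm}

\begin{proof}
The deviation bound implies (\ref{Wp}) as in \cite{GL}: apply Sanov's
lower bound to the open sets $\{W_p(\mu,\cdot)>t\}$ and use left
continuity.

Assume (\ref{Wp}), fix $x_o\in\X$ and let $\chi=d(x_o,\cdot)^p$. If
$\int\chi\,d\mu=\infty$, conditioning $\mu$ on large balls shows that
$\alpha\equiv0$. So we assume that $\int\chi\,d\mu<\infty$. Fix
$\eps\in(0,1)$.

\smallskip\noindent\textit{The cost is locally almost affine.} There is
a constant $C_\eps$ such that
\begin{equation}\label{elem}
|d(x,y)^p-\chi(x)-\chi(y)|\leq\eps\chi(y)+C_\eps\chi(x),\quad\forall x,y.
\end{equation}
Choose $\delta>0$ such that $C_\eps\E[\chi(X)\1_G]\leq\eps/2$ whenever
$X\sim\mu$ and $\P(G)\leq\delta$. Given $\nu_o\in\PX$, take a ball $D$
centred at $x_o$ with $\nu_o(\partial D)=0$ and $\nu_o(D^c)<\delta$.
Let $\Pi$ fix the points of $D$ and send the others to $x_o$.

On bounded sets $W_p$ metrizes weak convergence. Hence
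$\nu\mapsto W_p^p(\mu,\Pi_\#\nu)$ is continuous at $\nu_o$, where it
takes some finite value $w$. Choose a closed ball $V$ of positive
radius around $\nu_o$, for the bounded Lipschitz metric, on which this
function is within $\eps/2$ of $w$ and $\nu(D^c)\leq\delta$. Put
$\ell(\nu)=w+\int_{D^c}\chi\,d\nu$. The quantity
\[
d(x,y)^p-d(x,\Pi y)^p-\chi(y)\1_{D^c}(y)
\]
vanishes for $y\in D$ and is controlled by (\ref{elem}) otherwise.
Integrating and minimizing over the couplings of $\mu$ and $\nu$, we get
\begin{equation}\label{affine}
(1-\eps)\ell(\nu)-\eps\leq W_p^p(\mu,\nu)\leq(1+\eps)\ell(\nu)+\eps,
\quad\forall\nu\in V.
\end{equation}

\smallskip\noindent\textit{A local bound.} We use I.~Csisz\'ar's
barycentre argument \cite{Cs}. Suppose that
$A=\{L_n\in V,\ W_p(\mu,L_n)\geq t\}$ has positive probability, and let
$\bar\nu=\E[L_n\mid A]$. This is the common marginal of
$\mu^n(\cdot\mid A)$, so that $nH(\bar\nu\mid\mu)\leq-\log\mu^n(A)$.
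Now $\bar\nu\in V$ by convexity, and
$\ell(\bar\nu)=\E[\ell(L_n)\mid A]$. Using (\ref{affine}) twice,
\[
W_p^p(\mu,\bar\nu)\geq
\Big(\frac{1-\eps}{1+\eps}(t^p-\eps)-\eps\Big)_+=:t_\eps^p.
\]
By (\ref{Wp}), $\mu^n(A)\leq e^{-n\alpha(t_\eps)}$.

\smallskip\noindent\textit{Conclusion.} The sequence $(L_n)$ is
exponentially tight in $\PX$ \cite[Lemma 6.2.6]{DZ}: for each
$N<\infty$ there is a compact set $\mathcal K$ with
$\limsup_n\frac1n\log\P(L_n\notin\mathcal K)\leq-N$. Finitely many
balls $V$ cover $\mathcal K$. Hence
\[
\limsup_n\frac1n\log\P(W_p(\mu,L_n)\geq t)\leq-\min(N,\alpha(t_\eps)).
\]
Let $N\to\infty$, then $\eps\to0$, and use the left continuity of
$\alpha$.
\end{proof}

\end{document}
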